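# Composites of tensor categories: free, commuting, or Fibonacci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi–Morrison–Penneys and Liu showed that the first relation $(\rho\theta)^n\cong(\theta\rho)^n$ in a composite of $A_2$ with $T_2$ has $n\le 3$. We prove this bound for composites of two arbitrary fusion categories. We then classify the composites of any family of simple tensor categories, and of a simple category with any pointed category. This includes $A_2$ with $T_N$, and $T_M$ with $T_N$, for all $M,N$. We also classify the finite composites of $PSU(2)_k$ with $PSU(2)_l$ for $k,l\notin\{2,4,6,8\}$. Unitarity is not assumed.

## 1. Introduction

A *tensor category* is a semisimple rigid $\mathbb C$-linear monoidal category with simple unit and finite-dimensional Hom spaces. It may have infinitely many simple objects. Subcategories are full tensor subcategories, and $\langle X\rangle$ is the one generated by $X$.

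A *composite* of a family $(\mathcal C_s)$ is a tensor category $\mathcal E$ with fully faithful tensor functors $\mathcal C_s\to\mathcal E$ whose images generate it. Equivalences of composites must respect these functors up to monoidal isomorphism. A *relation* between two subcategories is a nonempty alternating word in their nontrivial simple objects whose product contains $1$. They are *free* if there is no relation.

Let $\mathcal P_k=PSU(2)_k$ be the even part of the $A_{k+1}$ subfactor. As in [IMP], $A_2=\mathcal P_2=\mathrm{Vec}_{\mathbb Z/2}$, and we put $T_N=\mathcal P_{2N-1}$. A *Fibonacci object* satisfies $\rho^2\cong1\oplus\rho$. It generates $T_2$ or its Galois conjugate, and these two *Fibonacci categories* are the only non-pointed fusion categories of rank two [O].

### Previous results

Izumi, Morrison and Penneys [IMP] studied unitary composites of $A_2$ with $T_2$, and of $T_2$ with $T_2$, whose shortest relation has $2n$ Fibonacci letters. They proved existence and uniqueness for $n\le3$, and nonexistence for $4\le n\le10$. Liu [L] excluded all $n\ge4$. We write $\mathcal{TT}_3$ for the composite of $T_2$ with $T_2$ with $n=3$, in which $\rho\sigma\rho\cong\sigma\rho\sigma$.

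Edie-Michell [EM] used this to study categories generated by an object of dimension $(1+\sqrt5)/2$. He noted that dimension $2\cos\frac{\pi}{2N+1}$ would require the composites of $T_N$ with $T_N$, and that this problem "appears completely out of reach".

The strongest results known to me are those of He and Liu. They removed unitarity and classified the finite composites of $T_2$ with pointed fusion categories [HL1]. They also classified the composites of finitely many copies of $T_2$ by Coxeter matrices with entries $2,3,\infty$, and proposed the same program for other factors [HL2]. In all these classifications every non-pointed factor is Fibonacci.

We use the following part of this work.

**Theorem F** ([L] with [IMP, §5] in the unitary case; [HL1] and [HL2, Corollary 1.2] in general). *Let $\rho\not\cong\sigma$ be Fibonacci objects in a tensor category. If the two alternating products of $n$ factors $\rho,\sigma$ are isomorphic for some $n$, then the least such $n$ is $2$ or $3$.*

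### New results

**Theorem A.** *Let $\mathcal E$ be a non-free composite of two arbitrary fusion categories. The non-invertible letters of any shortest relation are evenly spaced, and their number is $2n$ with $n\le3$. If $n=3$, each of them is the product of an invertible object and a Fibonacci object, and $\mathcal E$ contains $\mathcal{TT}_3$ or its Galois conjugate.*

For $(A_2,T_2)$ and $(T_2,T_2)$ this is the nonexistence theorem of [IMP] and [L]. Those examples show that the bound is sharp.

Call a tensor category *simple* if it is not pointed and its only subcategories are $\mathrm{Vec}$ and itself. Examples are $T_N$ for $N\ge2$, the even part of the $A_\infty$ subfactor at any index, and $\mathrm{Rep}(G)$ for a nonabelian finite simple group $G$.

A Coxeter matrix $(m_{st})$ is *admissible* for $(\mathcal C_s)$ if its off-diagonal entries lie in $\{2,3,\infty\}$, and $m_{st}=3$ only when $\mathcal C_s,\mathcal C_t$ are equivalent Fibonacci categories.

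**Theorem B.** *Let $(\mathcal C_s)_{s\in S}$ be any family of simple tensor categories. Given a composite in which their images are pairwise distinct, let $2m_{st}$ be the length of a shortest relation between $\mathcal C_s$ and $\mathcal C_t$. This defines a bijection from equivalence classes of such composites to admissible Coxeter matrices. The composite is unitary if the factors are. It is a fusion category exactly when the factors are and the Coxeter group is finite.*

In particular, two distinct simple subcategories that are not both Fibonacci generate either their free product or their Deligne product. The classification in [HL2] is the case where $S$ is finite and every $\mathcal C_s=T_2$.

**Theorem C.** *Let $\mathcal D$ be simple, $G$ any group, and $\omega$ any 3-cocycle. Composites of $\mathrm{Vec}_G^\omega$ with $\mathcal D$ are classified by triples consisting of a subgroup $H\le G$, a homomorphism $\chi:H\to\mathrm{Aut}_\otimes(\mathcal D)$, and a $G$-invariant admissible Coxeter matrix on $G/H$.*

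*In particular, for $N\ge3$ there are exactly three composites of $A_2$ with $T_N$:*
$$A_2\boxtimes T_N,\qquad (T_N\boxtimes T_N)\rtimes\mathbb Z/2,\qquad A_2*T_N .$$

For even $k$ the category $\mathcal P_k$ is not simple, and a separate argument is needed.

**Theorem D.** *Let $k,l\ge3$, with $k,l\notin\{4,6,8\}$ and $(k,l)\ne(3,3)$. The composites of $\mathcal P_k$ with $\mathcal P_l$ that are fusion categories are exactly:*

1. *$\mathcal P_k\boxtimes\mathcal P_l$;*
2. *$\mathcal P_k$, if $k=l$;*
3. *the de-equivariantization of $\mathcal P_k\boxtimes\mathcal P_l$ identifying the nontrivial invertible objects of the two factors, if $k,l$ are even and $k\equiv l \pmod 4$.*

Section 8 gives applications to subfactors and to Edie-Michell's problem. Theorem D makes no claim about the excluded levels or about infinite composites.

We use two standard facts about $\mathcal P_k$ for $k\ge3$, which also hold for the even part of $A_\infty$. Write $X_0=1,X_2,X_4,\dots$ for the simple objects.

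- Morphisms between powers of $X_2$ are generated by the cup, the cap and a trivalent vertex [MPS].
- For $k\ne6$ there are no nontrivial tensor autoequivalences. Indeed, the fusion rules force $X_2$ to be fixed. After rescaling, the vertex is fixed, and the bigon relation then shows that the cup and cap are fixed.

## 2. Shortest relations

Equalities of objects are in the Grothendieck ring. We write $\bar x$ for the dual, $\langle x,y\rangle=\dim\mathrm{Hom}(x,y)$, and $x\subset y$ for "is a summand of".

Let $(\mathcal C_s)_{s\in S}$ be subcategories of $\mathcal E$, and let $m$ be an admissible matrix with Coxeter group $W$. A *letter of colour $s$* is a nontrivial simple object of $\mathcal C_s$, labelled by $s$. The colours of a word $u$ multiply to an element $\underline u\in W$. The word is *reduced* if they form a reduced expression.

Reduced words are *equivalent*, written $u\sim v$, if they are connected by *moves*
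$$ab\leftrightarrow ba\quad(m_{st}=2),\qquad \rho\sigma\rho\leftrightarrow\sigma\rho\sigma\quad(m_{st}=3).$$
Each reduced expression of $\underline u$ underlies exactly one word equivalent to $u$. Existence is Matsumoto's theorem. Uniqueness holds because moves preserve the order of the letters of each non-Fibonacci colour. In particular, if $s$ is a left descent of $\underline v$, then $v\sim bv'$ with $b$ of colour $s$, and both $b$ and the class of $v'$ are unique.

In this section we assume that equivalent words have isomorphic products. This is vacuous if all $m_{st}=\infty$. A *relation* now means a nonempty reduced word containing $1$. Let $L\in\{2,3,\dots,\infty\}$ be the least length of a relation.

**Lemma 2.1.** *Let $u,v$ be reduced, with $|u|+|v|\le L$. If $u\sim v$, then $\langle u,v\rangle=1$. If $u\not\sim v$ and $\langle u,v\rangle\neq0$, then $\bar uv$ and $v\bar u$ are shortest relations.*

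*Proof.* We claim that for any reduced $u,v$, the product $\bar uv$ expands as a sum of reduced words with the following properties. Their lengths are at most $|u|+|v|$, with equality only if $\bar uv$ is reduced. The empty word occurs once if $u\sim v$, and otherwise not at all.

Induct on $|u|$, writing $u=au'$ with $a$ of colour $s$. Either $\bar av$ is reduced, or $v\sim bv'$ with $b$ of colour $s$ and
$$\bar av=\delta_{a,b}\,v'+\sum_{c\ne1}\langle\bar ab,c\rangle\,cv'.$$
A reduced word beginning with colour $s$ is not equivalent to $u'$. So the claim follows from the induction hypothesis for $u'$.

Nonempty reduced words shorter than $L$ do not contain $1$. This gives the assertions about $\langle u,v\rangle$ and $\bar uv$. For $v\bar u$, apply the same argument to $\bar v,\bar u$. ∎

Taking $\bar u$ to be the first letter shows that every cyclic rotation of a shortest relation is a shortest relation.

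**Lemma 2.2.** *If $L=2\ell+1$, every letter of a shortest relation is invertible.*

*Proof.* Every reduced word $a\zeta b$ of length $\ell+1$ is simple. Indeed,
$$\langle a\zeta b,a\zeta b\rangle=\langle\bar aa\,\zeta,\ \zeta\, b\bar b\rangle=1$$
by Lemma 2.1, since reducedness of $a\zeta b$ allows $x\zeta\sim\zeta y$ only for $x=y=1$.

Write a shortest relation as $a\xi\bar\eta$ with $|\xi|=|\eta|=\ell$. Simplicity gives $a\xi=\eta$ and $\bar a\eta=\xi$. Thus $\bar aa\xi=\xi$, so $a$ is invertible. Now rotate. ∎

The next lemma is our main tool. It produces new shortest relations from a given one.

**Lemma 2.3 (reflection).** *Let $(a_i)_{i\in\mathbb Z/2\ell}$ be a shortest relation, and put $\zeta=a_1\cdots a_{\ell-1}$. There is an isomorphism $x\mapsto x'$ from the based ring of $\langle\bar a_0a_0\rangle$ onto that of $\langle a_\ell\bar a_\ell\rangle$, sending $\bar a_0a_0$ to $a_\ell\bar a_\ell$, such that*
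$$x\zeta=\zeta x'.$$
*For every nontrivial simple $x\in\langle\bar a_0a_0\rangle$, the word $x\,\zeta\,\overline{x'}\,\bar\zeta$ is again a shortest relation.*

*Proof.* Write the relation as $a_0\zeta a_\ell\bar\eta$. Reduced words of length $\ell$ are simple by Lemma 2.1. Hence $a_0\zeta=\eta\bar a_\ell$ and $\bar a_0\eta=\zeta a_\ell$, so
$$\bar a_0a_0\,\zeta=\zeta\,a_\ell\bar a_\ell .$$
It follows that $(\bar a_0a_0)^j\zeta=\zeta(a_\ell\bar a_\ell)^j$ for all $j$. By Lemma 2.1 the objects $x\zeta$, for simple $x$ of the colour of $a_0$, are distinct and simple. The same holds for the objects $\zeta y$, with $y$ of the colour of $a_\ell$. Comparing summands gives the isomorphism.

Since $a_0\zeta a_\ell$ is reduced, $x\zeta\not\sim\zeta x'$ for $x\neq1$. Lemma 2.1 gives the last assertion. ∎

After rotating, we can *reflect at* any position $j$ with $a_j$ non-invertible. This puts a chosen letter $x\in\langle\bar a_ja_j\rangle$ at position $j$. For $0<i<\ell$, it keeps $a_{j+i}$ and puts $\bar a_{j+i}$ at position $j-i$.

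## 3. Proof of Theorem A

Apply Section 2 with two colours and $m=\infty$. Rotations of a shortest relation are alternating, so $L=2\ell$ is even. Let $d$ denote Frobenius–Perron dimension in the two factors, and put $d_i=d(a_i)$.

**Even spacing.** By Lemma 2.3, $d_{i+\ell}=d_i$ in every shortest relation. If $d_j>1$, apply this periodicity to a reflection at $j$. It gives $d_{j+i}=d_{j+\ell-i}$ for $0<i<\ell$. Therefore
$$d_j>1\quad\Longrightarrow\quad d_{j+i}=d_{j-i}\ \text{ for all } i. \tag{1}$$
So the set of non-invertible positions is $\ell$-periodic and symmetric about each of its points. If it is nonempty, it is an arithmetic progression. We may take it to be $r\mathbb Z$, with $\ell=nr$.

**Fibonacci letters.** Suppose $n\ge3$. Reflect at $0$ with any letter $x\in\langle\bar a_0a_0\rangle$. Positions $r$ and $2r$ are unchanged. Applying (1) at $j=r$ in both relations gives
$$d(x)=d_{2r}=d_0 .$$
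Thus all nontrivial simple objects of $\langle\bar a_0a_0\rangle$ have dimension $d_0>1$.

Decomposing $x\bar x$ gives $d_0^2=1+ed_0$ with $e\in\mathbb Z$. If there were a nontrivial simple $y\ne\bar x$, decomposing $xy$ would show that $d_0$ is an integer. It would then divide $1$, which is impossible. So $\langle\bar a_0a_0\rangle$ has rank two, and by [O] it is generated by a Fibonacci object $\rho$.

Now $\bar a_0a_0=1+\rho$, so $a_0\rho=a_0+h$ with $d(h)=1$, and $a_0=h\rho$. The same applies at every position in $r\mathbb Z$. Reflections at these positions preserve the set of non-invertible positions.

**A braid relation.** Reflect successively at $0,-r,\dots,-(n-1)r$. Let $\rho,\sigma$ be the Fibonacci letters introduced by the first two reflections. Let $g$ be the product of the invertible letters between them.

After two reflections, positions $-2r,\dots,0$ spell $\rho\,\bar g\,\sigma\,g\,\rho$. Each later reflection is at a Fibonacci letter. It keeps that letter and all later letters up to position $0$, and extends the pattern to the left. At the end, positions $-nr,\dots,0$ spell
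$$x\,\zeta\,\rho=\cdots\sigma\,g\,\rho\,\bar g\,\sigma\,g\,\rho ,$$
with $n+1$ Fibonacci letters and $x\in\{\rho,\sigma\}$. Lemma 2.3 at position $-nr$ gives $x\zeta=\zeta\rho$, and this object is simple.

Put $\rho_1=g\rho\bar g$. Multiply $x\zeta=\zeta\rho$ by $\bar g$ on the right, and also by $g$ on the left if $n$ is even. We find that the two alternating products of $n$ factors $\rho_1,\sigma$ are simple and isomorphic.

No such isomorphism holds with $n'<n$ factors, because it would make an alternating product of $n'+1$ factors reducible. Theorem F now gives $n=3$. By Theorem B, whose proof does not use this section, $\rho_1$ and $\sigma$ generate $\mathcal{TT}_3$ or its conjugate. ∎

## 4. Fusion rules for simple factors

In Sections 4–6 all $\mathcal C_s$ are simple. Every letter $a$ is then non-invertible, and $a\bar a$ generates its factor. By Lemma 2.2, shortest relations have even length.

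**Lemma 4.1.** *In Lemma 2.3, suppose $\ell\ge2$. For every letter $x$ of the colour of $a_0$,*
$$x\,a_1\cdots a_{\ell-2}\ \sim\ a_2\cdots a_{\ell-1}\,x' .$$

*Proof.* Reflect at $0$ with $x$, and apply Lemma 2.3 to the new relation at position $-1$. The letter there is $\bar a_1$, the opposite letter is $a_{\ell-1}$, and the word between them is $\zeta_1=xa_1\cdots a_{\ell-2}$.

Since $a_{\ell-1}\in\langle a_{\ell-1}\bar a_{\ell-1}\rangle$, there is a letter $y$ of the colour of $a_1$ with
$$y\zeta_1=\zeta_1a_{\ell-1}=x\zeta=\zeta x'.$$
The reduced words $y\zeta_1$ and $\zeta x'$ start with the same colour, so $\overline{y\zeta_1}\,\zeta x'$ is not reduced. By Lemma 2.1 they are equivalent. Cancel their first letters. ∎

**Proposition 4.2.** *Let $\mathcal C\neq\mathcal D$ be simple subcategories that are not free, with a shortest relation of length $2\ell$. Then one of the following holds.*

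- *$\ell=2$, and $ab=ba$ for all $a\in\mathcal C$, $b\in\mathcal D$.*
- *$\ell=3$, and $\mathcal C,\mathcal D$ are equivalent Fibonacci categories whose generators satisfy $\rho\sigma\rho=\sigma\rho\sigma$.*

*Proof.* Use $m=\infty$, so that $\sim$ is equality. Since $\mathcal C\cap\mathcal D=\mathrm{Vec}$, we have $\ell\ge2$.

If $\ell=2$, Lemma 4.1 says $x'=x$. Thus $xa_1=a_1x$ for all $x$. By first reflecting at position $1$, we can make $a_1$ any letter of its colour.

If $\ell\ge3$, Lemma 4.1 says $x=a_2$ for *every* letter $x$ of that colour. So that factor has rank two, and by rotation so does the other. Both are Fibonacci, and $x\zeta=\zeta x'$ is their shortest braid relation. Theorem F gives $\ell=3$. They are equivalent by Lemma 5.1(b) below, applied to $Z=\zeta$. ∎

Hence the matrix $m$ in Theorem B is admissible, and its moves hold in $\mathcal E$.

**Proposition 4.3.** *For this matrix, the simple objects of $\mathcal E$ correspond bijectively to the equivalence classes of reduced words.*

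*Proof.* By Lemma 2.1 and the expansion in its proof, it suffices to show $L=\infty$. Suppose a shortest relation exists, with colours $s_0,\dots,s_{2\ell-1}$. The factors are distinct, so $\ell\ge2$. Lemma 4.1 gives an equality of reduced expressions
$$s_2\cdots s_\ell=s_0\cdots s_{\ell-2}.$$
Replace $a_2\cdots a_\ell$ by the equivalent word with the colours on the right. This gives a shortest relation whose first $\ell+1$ colours are $s_0,s_1,s_0,s_1,\dots,s_{\ell-2}$.

Iterating, we reach a shortest relation whose first $\ell+1$ colours alternate between $s_0$ and $s_1$. Its reflection at $0$ uses only these two colours. Being reduced, it satisfies $2\ell\le m_{s_0s_1}$. Being a relation between these two factors, it satisfies $m_{s_0s_1}\le\ell$. This is a contradiction. ∎

## 5. Crossings and coherence

Let $F,G:\mathcal A\to\mathcal E$ be tensor functors. A *crossing* of $Z\in\mathcal E$ from $F$ to $G$ is a natural isomorphism $c_x:F(x)Z\to ZG(x)$ satisfying
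$$c_{xy}=(c_x\otimes1)(1\otimes c_y).$$
Crossings of $Z$ and $Z'$ with matching functors compose to a crossing of $ZZ'$. This formalizes the pulling of a vertex through strands in [IMP, §3.2].

A simple category has no nontrivial grading, since $a\bar a$ always has trivial degree.

**Lemma 5.1.**

(a) *If $\mathcal A$ has no nontrivial grading and $F(x)Z$ is simple for all simple $x$, there is at most one crossing from $F$ to $G$.*

(b) *Let $\mathcal A,\mathcal B\subset\mathcal E$. Suppose $x\mapsto xZ$ on $\mathcal A$ and $y\mapsto Zy$ on $\mathcal B$ are fully faithful with the same essential image. Then there is a tensor equivalence $\phi:\mathcal A\to\mathcal B$ and a crossing $xZ\to Z\phi(x)$.*

*Proof.* (a) Two crossings differ by scalars $\gamma_x$, with $\gamma_z=\gamma_x\gamma_y$ whenever $z\subset xy$. These scalars form a grading.

(b) Choose an equivalence $\phi$ and a natural isomorphism $xZ\cong Z\phi(x)$. By full faithfulness, the composite $Z\phi(x)\phi(y)\cong xyZ\cong Z\phi(xy)$ comes from a unique isomorphism $\phi(x)\phi(y)\cong\phi(xy)$. These isomorphisms are associative, since both composites for $x,y,z$ are computed through $xyzZ$. ∎

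Fix a composite as in Theorem B. The next lemma is due to Etingof, Nikshych and Ostrik [ENO, Theorem 1.2(i)]. We include a short proof.

**Lemma 5.2.** *If $m_{st}=2$, there are isomorphisms $xb\to bx$, for $x\in\mathcal C_s$ and $b\in\mathcal C_t$, which form crossings in $x$ and whose inverses form crossings in $b$.*

*Proof.* For simple $b$, Lemma 5.1(b) gives a tensor autoequivalence $\phi_b$ of $\mathcal C_s$ and a crossing $c^b:xb\to b\phi_b(x)$.

Let $e\subset bb'$ be simple, and put $V=\mathrm{Hom}(e,bb')$. As $x$ and $e$ vary over simple objects, the products $xe$ are distinct and simple. So the composite crossing of $bb'$ restricts to the isotypic part $V\otimes e$. For simple $x$ it has the form $K_x\otimes f_x$ there, with $K_x\in GL(V)$.

The crossing axioms make $x\mapsto[K_x]\in PGL(V)$ a grading. So we may take $K_x=1$, and then $f$ is a crossing of $e$. Comparing it with $c^e$ gives a monoidal isomorphism $\phi_e\cong\phi_{b'}\phi_b$.

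Thus $b\mapsto[\phi_b]^{-1}$ is a grading of $\mathcal C_t$, and we may take every $\phi_b=\mathrm{id}$. Repeating the argument, $f=c^e$ by Lemma 5.1(a). This says that the additive extension of $c$ is multiplicative in $b$. ∎

From now on, use one fixed model for all factors equivalent to a given Fibonacci category. These have no nontrivial autoequivalences, so we may take $\phi=\mathrm{id}$ in Lemma 5.1(b) for them.

If $m_{st}=3$, write $s,t$ for the two Fibonacci objects. We have a crossing $U:s(ts)\to(ts)t$ and a crossing $U':t(st)\to(st)s$. The next lemma is a form of the result $\omega_U=1$ of [IMP].

**Lemma 5.3.** $U'=U^{-1}$.

*Proof.* Write $U'=\lambda U^{-1}$. In the Fibonacci category fix nonzero $\mu:\rho^2\to\rho$ and $\epsilon:\rho^2\to1$. Rotation invariance of the vertex says $\epsilon(\mu\otimes1)=\epsilon(1\otimes\mu)$.

In this proof we compose **from left to right**. Let $\mu_i,\epsilon_i$ act on letters $i,i+1$ of a word. Let $b_i$ apply $U^{\pm1}$ to letters $i,i+1,i+2$, so that $b_ib_i=1$. On four alternating letters starting at position $i$, the crossing axioms give
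$$b_{i+1}\mu_ib_i=\kappa\,b_i\mu_{i+2},\qquad b_{i+1}\epsilon_i=\kappa^2\,b_i\epsilon_{i+2},$$
where $\kappa=1$ for $stst$ and $\kappa=\lambda$ for $tsts$.

Define morphisms with target $st$ by
$$A=\mu_3b_1\mu_3b_1\epsilon_3,\quad B=\mu_3b_3\epsilon_2\mu_1\qquad\text{on }stssts,$$
$$C=\mu_3b_1\epsilon_3\mu_2,\quad D=\mu_3b_3\mu_2b_2\epsilon_1\qquad\text{on }tsttst.$$
The rules above give
$$\begin{aligned}
A&=\mu_3b_2\mu_1\epsilon_3=\mu_3b_2\epsilon_4\mu_1=\lambda^{-2}B,\\
b_4B&=b_3\mu_5\epsilon_2\mu_1=b_3\epsilon_2\mu_3\mu_1=\lambda^2b_2\epsilon_4\mu_3\mu_1=\lambda^2b_2\mu_1\epsilon_3\mu_2=\lambda^2b_1C,\\
C&=\lambda^{-2}\mu_3b_2\epsilon_1\mu_2=\lambda^{-2}\mu_3b_2\mu_4\epsilon_1=\lambda^{-2}D,\\
b_4D&=\lambda\, b_3\mu_5\mu_2b_2\epsilon_1=\lambda^3b_3\mu_2\mu_4b_1\epsilon_3=\lambda^3b_3\mu_2b_1\mu_3\epsilon_3\\
&=\lambda^2b_3\mu_2b_2\mu_1b_1\epsilon_3=\lambda^2b_2\mu_4\mu_1b_1\epsilon_3=\lambda^2b_2\mu_1\mu_3b_1\epsilon_3=\lambda^3b_1A.
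\end{aligned}$$
Since $b_1$ and $b_4$ commute, these combine to $A=\lambda A$. The map $A$ is a composite of epimorphisms, so it is nonzero. Hence $\lambda=1$. ∎

Each move now has a canonical isomorphism. It is both the crossing that carries its first letter to the right, and the inverse crossing that carries its last letter to the left.

To compare sequences of moves, we *mark* the first letter of a reduced word $au$. When the marked letter is at one end of a move, transfer the mark to the other end. Such a move does not change the word obtained by deleting the marked letter. A move not involving the mark changes that word by a move.

So the deleted word is always equivalent to $u$. In particular, the mark is never in the middle of $\rho\sigma\rho$, since the deleted word is reduced. The position of the mark is determined by the current word, because deleting different letters of a reduced expression gives different elements of $W$.

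**Lemma 5.4.** *Let $au$ be reduced, with $a$ of colour $s$, and suppose $s\underline u=\underline ut$ with $t\in S$. Then $\mathcal C_s$ and $\mathcal C_t$ are the same abstract category, and $au\sim ua$, where the last letter has colour $t$. If $\mathcal C_s$ is not Fibonacci, then $t=s$ and all colours in $u$ commute with $s$.*

*In a composite, $u$ has a unique crossing $c^u$ from $\mathcal C_s$ to $\mathcal C_t$.*

*Proof.* Move $au$ to the word whose colours are those of $u$ followed by $t$. The mark ends on the last letter, and its label is unchanged. A non-Fibonacci mark takes part only in commutations. This proves the combinatorial assertions.

The crossing exists by Lemma 5.1(b) in the Fibonacci case, and by composing the crossings of Lemma 5.2 otherwise. It is unique by Lemma 5.1(a). ∎

**Lemma 5.5 (coherence).** *The isomorphism defined by a sequence of moves depends only on its first and last words. In Lemma 5.4, the isomorphism $au\to ua$ is $c^u_a$.*

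*Proof.* Consider a sequence from $au$ to $paq$, with $a$ marked. Let $f:u\to pq$ be the isomorphism of the induced sequence of deleted words. Lemma 5.4 applies to $ap$. We claim that the sequence defines
$$(c^p_a\otimes1_q)\circ(1_a\otimes f).$$

Induct on the number of moves. A move inside $q$ clearly preserves the formula. A move $p\to p'$ transports $c^p$ to a crossing of $p'$, which equals $c^{p'}$ by uniqueness. A move of the mark past a subword $\zeta$ is $c^\zeta_a$ or its inverse, and $c^{p\zeta}$ is the composite of $c^p$ and $c^\zeta$ by uniqueness. This proves the claim.

In a closed sequence the mark returns to the first position. So the isomorphism is $1_a\otimes f$, where $f$ comes from a closed sequence for $u$. Induction on word length shows that it is the identity. The second assertion now follows from the claim. ∎

## 6. Proofs of Theorems B and C

We recover a composite from its left and right regular actions. This follows the approach of [HL2], who credit it to Valvekens in the case of free products.

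A *two-sided structure* on a semisimple category $\mathcal N$ consists of a left and a right $\mathcal C_s$-module structure for each $s$, and a $\mathcal C_s$–$\mathcal C_t$ bimodule constraint for each pair $(s,t)$.

Let $\mathcal R(\mathcal N)$ be the monoidal category of linear endofunctors equipped with a right $\mathcal C_t$-module structure for every $t$. Its morphisms are the natural transformations respecting all these structures. The left actions give monoidal functors $\mathcal C_s\to\mathcal R(\mathcal N)$, $a\mapsto\Lambda_a$. Let $\mathbf E(\mathcal N)$ be the full subcategory they generate under products, sums and summands.

A composite $\mathcal E$ carries an evident two-sided structure, and $X\mapsto X\otimes-$ is an equivalence of composites
$$\mathcal E\simeq\mathbf E(\mathcal E). \tag{2}$$
Indeed, a morphism $\theta:X\otimes-\to Y\otimes-$ in $\mathcal R(\mathcal E)$ satisfies $\theta_w=\theta_1\otimes1_w$ on all words, and hence on all objects.

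### The model

Given an admissible matrix, let $\Omega$ be the set of classes of reduced words. Let $\mathcal M$ be the category of finite-dimensional $\Omega$-graded vector spaces. Realize each $\mathcal C_s$ on vector spaces graded by $\mathrm{Irr}\,\mathcal C_s$.

Every class is uniquely $au$, where $a\in\mathrm{Irr}\,\mathcal C_s$ may be trivial and $u$ has no left descent $s$. This identifies $\mathcal M$ with a direct sum of copies of $\mathcal C_s$, and defines the left action. Right actions are defined symmetrically.

For a pair $(s,t)$, the set $\Omega$ splits into blocks indexed by the classes $u$ with no left descent $s$ and no right descent $t$. There are two kinds.

- If $s\underline u\ne\underline ut$, the classes $aub$ span $\mathcal C_s\boxtimes\mathcal C_t$, with the two actions on separate factors. Use the evident constraint.
- If $s\underline u=\underline ut$, the classes $au\sim ua$ span $\mathcal C_s$ with its two regular actions, by Lemma 5.4. Use its associator.

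This defines a two-sided structure on $\mathcal M$.

### Uniqueness

Let $\mathcal E$ be a composite with the given matrix. By Lemma 5.5, all words in a class $u$ are canonically identified with one object $Y_u$. These identifications are compatible with reduced concatenation. By Proposition 4.3,
$$\Phi:\mathcal M\to\mathcal E,\qquad V\mapsto\bigoplus_uV_u\otimes Y_u$$
is an equivalence.

On the copy of $\mathcal C_s$ indexed by $u$, it is $x\mapsto xY_u$, so it is a left module functor. Likewise it is a right module functor.

On a block of the first kind it is $x\boxtimes y\mapsto xY_uy$, so it respects the bimodule constraint. On a block of the second kind, it respects the constraint because the canonical isomorphism $xY_u\to Y_ux$ is a crossing, by Lemma 5.5. Thus (2) gives $\mathcal E\simeq\mathbf E(\mathcal M)$.

This equivalence of composites is unique up to monoidal isomorphism. Indeed, suppose a tensor autoequivalence $\Psi$ is isomorphic to the identity on each factor. The resulting isomorphisms $\Psi(w)\cong w$ on words are natural for morphisms in the factors. By uniqueness of crossings, they are also natural for the move isomorphisms. These morphisms suffice to decompose every word into chosen representatives of $\Omega$, so they generate all morphisms. Hence $\Psi\cong\mathrm{id}$.

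### Existence

We first show that the moves hold in $\mathcal R(\mathcal M)$. Let $J=\{s,t\}$ with $m_{st}<\infty$, and let $\mathcal M_J$ be the model for these two colours. A composite with this two-colour matrix exists: it is $\mathcal C_s\boxtimes\mathcal C_t$, or $\mathcal{TT}_3$, or its conjugate. By the uniqueness just proved, the required isomorphisms exist in $\mathcal R(\mathcal M_J)$.

Every class in $\Omega$ is uniquely $vu$, where $v$ has colours in $J$ and $u$ has no left descent in $J$. So, for the two left actions, $\mathcal M$ is a direct sum of copies of $\mathcal M_J$. Apply the same isomorphism on each copy.

We must check that it respects the right action of any colour $r$. Take $u$ with no left descent in $J$ and no right descent $r$. By Deodhar's lemma on minimal coset representatives, there are two cases.

- The element $\underline ur$ has no left descent in $J$. Then the classes $vub$, with $b\in\mathrm{Irr}\,\mathcal C_r$, span $\mathcal M_J\boxtimes\mathcal C_r$. Our isomorphism acts on the first factor and $\mathcal C_r$ acts on the second.
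- We have $\underline ur=r'\underline u$ with $r'\in J$. Then the classes $vu$ span one copy of $\mathcal M_J$. By Lemma 5.4, the right action of $\mathcal C_r$ and its constraints are those of $\mathcal C_{r'}$ on $\mathcal M_J$.

The isomorphism respects the right action in both cases, and these pieces exhaust $\mathcal M$.

Consequently every product of the $\Lambda_a$ is a direct sum of functors $\Lambda_u$ with $u$ reduced. Evaluation at the empty word is faithful on $\mathcal R(\mathcal M)$, since the right actions generate $\mathcal M$ from that object. It sends $\Lambda_u$ to the simple object $u$.

So $\mathbf E(\mathcal M)$ is semisimple, with distinct simple objects $\Lambda_u$ for $u\in\Omega$. It is rigid because its generators are. It is therefore a composite with the prescribed matrix. The finiteness criterion follows by counting $\Omega$.

If the factors are unitary, use graded Hilbert spaces. All constraints are then unitary, so morphisms in $\mathbf E(\mathcal M)$ have adjoints, and evaluation is a faithful $*$-functor. Thus the composite is unitary. In any unitary composite the crossings are unitary, since $(c^*)^{-1}$ is also a crossing. So uniqueness holds unitarily as well. This proves Theorem B. ∎

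### Proof of Theorem C

As in [EM] and [HL1], we pass to the conjugates of $\mathcal D$. Let $H$ be the stabilizer of $\mathcal D$ under conjugation, and let $\chi$ be the conjugation action of $H$.

Choose representatives $g_s$ for $s\in G/H$, with $g_H=1$. The embeddings $\iota_s=\mathrm{Ad}(g_s)|_{\mathcal D}$ have distinct images. They generate a category $\mathcal B$, which by Theorem B is determined by a $G$-invariant admissible matrix.

By Proposition 4.3, $\mathcal B$ has no nontrivial invertible objects. So the products $bg$, with $b\in\mathrm{Irr}\,\mathcal B$ and $g\in G$, are distinct simple objects. Hence $\mathcal E$ is the crossed product $\mathcal B\rtimes^\omega G$ for the conjugation action. This action satisfies
$$\mathrm{Ad}(g)\circ\iota_s\cong\iota_{gs}\circ\chi(g_{gs}^{-1}gg_s). \tag{3}$$

Conversely, take any triple as in the theorem, and form $\mathcal B$. By the uniqueness results above, (3) defines a tensor autoequivalence of $\mathcal B$ for each $g$, unique up to isomorphism. These form a homomorphism $G\to\mathrm{Aut}_\otimes(\mathcal B)$.

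The identity functor of $\mathcal B$ has no nontrivial monoidal automorphisms, since $\mathcal B$ has no nontrivial grading. So this homomorphism lifts uniquely to a categorical action. Its crossed product is the unique composite with the given triple.

Finally take $G=\mathbb Z/2$ and $\mathcal D=T_N$ with $N\ge3$. Then $\chi$ is trivial. The possibilities are $H=G$, or $H=1$ with $m\in\{2,\infty\}$. ∎

## 7. Proof of Theorem D

Let $\mathcal E$ be a fusion category generated by $\mathcal C=\mathcal P_k$ and $\mathcal D=\mathcal P_l$, and write $d=\mathrm{FPdim}$. The following facts hold at each allowed level $k$.

- All simple objects are self-dual. Each non-invertible simple $x$ has $X_2\subset x^2$, so it generates $\mathcal P_k$. There is no nontrivial grading.
- The only nontrivial invertible object is $\alpha=X_k$, for even $k$. It fixes a simple object only when $4\mid k$, and then it fixes only $M=X_{k/2}$. In that case $k\ge12$ and $M^2$ is the sum of all simple objects. In particular $M\subset xM$ for every simple $x$.
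- Call a non-invertible simple object other than $M$ *ordinary*. The object $X_2$ is ordinary. For $k\ne3$ so is $X_4$, and $d(X_4)/d(X_2)$ lies in $(\frac12,2)\setminus\{1\}$.

Let $\mathcal A,\mathcal B\in\{\mathcal C,\mathcal D\}$ act on the left and right respectively. A simple object $Z$ is *left-tame* if $Z\subset xZ$, with $x\in\mathcal A$ simple, forces $x$ to be invertible. Define *right-tame* symmetrically. Call $Z$ a *bridge* if $\mathcal AZ$ and $Z\mathcal B$ have the same simple summands.

**Lemma 7.1.** *Let $Z$ be left-tame and $x\in\mathcal A$ simple. Then $xZ$ is simple, unless $x=M$ and $\alpha Z=Z$. In that case it is a sum of two simple objects of equal dimension. If $x$ is non-invertible, no summand of $xZ$ is left-tame.*

*Proof.* The number $\langle xZ,xZ\rangle=\langle x^2Z,Z\rangle$ is $2$ in the stated case and $1$ otherwise.

Suppose $MZ=P+P'$, and put $R=\sum_y d(y)y$, summed over $\mathrm{Irr}\,\mathcal A$. By the Frobenius–Perron theorem, $RP/d(P)=RP'/d(P')$. Since $\langle MZ,yZ\rangle=0$ for $y\ne M$, both $RP$ and $RP'$ contain $Z$ with coefficient $d(M)$. Hence $d(P)=d(P')$.

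Let $x$ be non-invertible. If $xZ$ is simple, then $X_2\subset x^2\subset xZ\,\overline{xZ}$, so $xZ$ is not left-tame. If $MZ=P+P'$, then $\langle MP,yZ\rangle\ge\langle P,MZ\rangle=1$ for all simple $y$. So $MP$ contains the three distinct simple objects $Z,X_2Z,X_4Z$. By the first assertion, $P$ is not left-tame. The same applies to $P'$. ∎

**Lemma 7.2.** *Let $Z$ be left- and right-tame. Suppose $aZb$ has a right-tame summand, for some non-invertible simple $a\in\mathcal A$ and $b\in\mathcal B$. Then $Z$ is a bridge.*

*Proof.* Call simple objects $x\in\mathcal A$, $y\in\mathcal B$ *linked* if they are not both invertible and $\langle xZ,Zy\rangle\ne0$. By Lemma 7.1 and its mirror image, both are then non-invertible.

Let $Z'\subset Pb$ be the right-tame summand, with $P\subset aZ$ simple. Then $P\subset Z'b$, so $P$ is not right-tame. Hence $\langle a^2Z,Zy\rangle\ne0$ for some non-invertible $y$, and a linked pair exists.

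Write $M'$ and $\beta$ for the middle and invertible objects of $\mathcal B$, when they exist.

Suppose $xZ$ is simple for some linked pair. Then $\mathcal AZ\subset Z\mathcal B$, because $x$ generates $\mathcal A$. So every ordinary $x$ is linked to some $y$. If one of these $Zy$ is simple, the reverse inclusion follows in the same way. Otherwise $2d(x)=d(M')$ for all ordinary $x$. If $\mathcal A\ne\mathcal P_3$, this contradicts $d(X_2)\ne d(X_4)$. If $\mathcal A=\mathcal P_3$, it contradicts $d(M')\ge1/\sin(\pi/14)>4$.

The case where $Zy$ is simple for some linked pair is symmetric.

In the remaining case $(M,M')$ is the only linked pair, and $\alpha Z=Z=Z\beta$. Put $e=\langle MZ,ZM'\rangle\ge1$. Then
$$\langle MZM',MZM'\rangle=\langle M^2Z,ZM'^2\rangle=4+e .$$
On the other hand, $\langle MZM',xZ\rangle\ge e$ and $\langle MZM',Zy\rangle\ge e$ for all simple $x,y$. So $MZM'$ contains each of the five distinct simple objects $Z,X_2Z,X_4Z,ZX_2,ZX_4$ at least $e$ times. It also contains a summand of $MZ$, which is none of these. Thus $4+e\ge5e^2+1$, which is false. ∎

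Now consider alternating words in non-invertible letters only. For such a word $\zeta$, let $\mathcal A$ and $\mathcal B$ be the factors that may precede and follow it. For the empty word these are $\mathcal C,\mathcal D$ in either order.

Call $\zeta$ *wild* if $\langle x\zeta,\zeta y\rangle\ne0$ for some simple $x\in\mathcal A$, $y\in\mathcal B$, not both invertible. If $\zeta$ is not wild and $a,b$ are ordinary, then $\langle a\zeta b,a\zeta b\rangle=\langle\zeta,\zeta\rangle$. The simple objects of $\mathcal E$ have bounded dimension, so wild words exist.

Let $n$ be the least length of a wild word. Then:

- Words of length at most $n+1$ in ordinary letters are simple.
- Summands of words of length at most $n$ are left-tame, since $\langle x\xi b,\xi b\rangle=\langle x\xi,\xi b^2\rangle=0$ for non-invertible $x$ and $|\xi|<n$. Similarly they are right-tame.
- By Lemmas 7.1 and 7.2, a word of length $n$ is wild exactly when one of its summands is a bridge.

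**The case $n=0$.** Here $1$ is a bridge, so $\mathcal C=\mathcal D$. There are no nontrivial autoequivalences, so this is case 2 of the theorem.

**If $n\geq1$, all words of length $n$ are wild.** Let $\zeta=a_1\cdots a_n$ be wild, and let $x\in\mathcal A$ be any non-invertible simple object. Then $\langle x\zeta,\zeta y\rangle\ne0$ for some non-invertible $y$. Equivalently,
$$\big\langle a_1\cdot(xa_1\cdots a_{n-1})\cdot a_n,\ \ a_2\cdots a_ny\big\rangle\ne0 .$$
By Lemma 7.2, $xa_1\cdots a_{n-1}$ is wild. Iterating reaches every word of length $n$. In particular, every word of length $n$ in ordinary letters is a bridge.

**The case $n\ge2$ is impossible.** We may assume $k\neq3$. Take an alternating word $xa_1\cdots a_n$ in ordinary letters, with $a_1\in\mathcal C$. Put $\zeta=a_1\cdots a_n$ and $\zeta_1=xa_1\cdots a_{n-1}$.

Since $\zeta$ is a bridge, the simple object $x\zeta=\zeta_1a_n$ lies in $\zeta y$ for some non-invertible simple $y$. So it lies in $a_1Y$ for a simple $Y\subset a_2\cdots a_ny$. Since $\zeta_1$ is a bridge, it also lies in $\mathcal C\zeta_1$. Hence $Y\subset z\zeta_1$ for some simple $z\in\mathcal C$. Both $Y$ and $\zeta_1$ are left-tame, so $z$ is invertible and $d(Y)=d(\zeta_1)$.

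By the mirror image of Lemma 7.1, both $d(x)/d(y)$ and $d(Y)/d(a_2\cdots a_ny)$ lie in $\{1,\frac12\}$. Therefore $d(a_1)/d(a_n)$ is an integer power of $2$. This cannot hold for both $a_1=X_2$ and $a_1=X_4$ with $a_n$ fixed.

**The case $n=1$.** Now $\mathcal C\cap\mathcal D$ is pointed. For ordinary $b\in\mathcal D$, the functors $x\mapsto xb$ and $x\mapsto bx$ on $\mathcal C$ are therefore fully faithful. They have the same image, since $b$ is a bridge. As $\mathcal C$ has no nontrivial autoequivalences, Lemma 5.1 gives a unique crossing $xb\to bx$.

The simple summands of $X_2^2\in\mathcal D$ have distinct dimensions. Since $\mathcal C\cap\mathcal D$ is pointed, they lie in different $\mathcal C$-submodules. The composite crossing of $X_2^2$ therefore restricts to each summand. By uniqueness, the cup, cap and vertex of $\mathcal D$ commute with the crossings.

These morphisms generate $\mathcal D$. So we obtain isomorphisms $xb\to bx$, natural and multiplicative in both variables, and hence a dominant tensor functor
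$$F:\mathcal C\boxtimes\mathcal D\to\mathcal E,\qquad\langle F(x\boxtimes y),1\rangle=\langle x,y\rangle .$$
If $\mathcal C\cap\mathcal D=\mathrm{Vec}$, then $F$ is an equivalence, which is case 1.

Otherwise $k,l$ are even, and the invertible objects $\alpha\in\mathcal C$ and $\beta\in\mathcal D$ are isomorphic in $\mathcal E$. By [BN, §6], a dominant tensor functor between fusion categories is the free module functor of a commutative algebra in the Drinfeld centre. The underlying object of this algebra is the value of the right adjoint at $1$. Here it is $1\oplus(\alpha\boxtimes\beta)$.

By Lemma 5.1(a), the only half-braiding on $\alpha\boxtimes\beta$ is the standard braiding. Its self-braiding is $(-1)^{(k+l)/2}$. So a separable commutative algebra structure exists exactly when $k\equiv l\pmod4$, and it is then unique up to isomorphism. Its category of modules contains both factors fully faithfully. This is case 3. ∎

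## 8. Applications

**Corollary 8.1.** *Let $\mathcal C,\mathcal D$ be fusion categories without nontrivial invertible objects. In any composite, at least one of the following holds:*

- *they are free;*
- *they intersect nontrivially;*
- *they contain nontrivial subcategories generating their Deligne product;*
- *they contain Fibonacci subcategories generating $\mathcal{TT}_3$ or its conjugate.*

*Proof.* By Theorem A, a shortest relation has length $2$, $4$ or $6$. Length $2$ gives the second case. Length $6$ gives the last, by Section 3 with $g=1$.

For length $4$, reflect at $0$ and then at $-1$, each time choosing the new letter in a minimal nontrivial subcategory. Reflecting at $-2$ gives a relation of length $4$ between these two simple subcategories. Apply Theorem B. ∎

The next statement answers the problem raised in [EM, §3].

**Corollary 8.2.** *For $N\ge3$, the unitary fusion categories generated by an object of dimension $2\cos\frac{\pi}{2N+1}$ are exactly the crossed products*
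$$T_N^{\boxtimes j}\rtimes^\omega\mathbb Z/r,\qquad j\mid r,\quad \omega\in H^3(\mathbb Z/r,\mathbb C^\times),$$
*where $\mathbb Z/r$ permutes the factors cyclically.*

*Proof.* The principal graph of the generator $X$ is an ADE diagram with odd Coxeter number $2N+1$, so it is $A_{2N}$. Thus $\langle X\bar X\rangle\simeq T_N$. The last vertex is an invertible object $g$ with $X\bar g\in\langle X\bar X\rangle$. So the category is a composite of $\langle g\rangle$ with $T_N$. Apply Theorem C, where finiteness forces every $m_{st}=2$.

Conversely, let $\rho\in T_N$ have the stated dimension and let $g$ generate $\mathbb Z/r$. Then $\rho g$ generates the crossed product. ∎

**Corollary 8.3.** *Let $Q_0\subset Q_1\subset Q_2$ be $\mathrm{II}_1$ factors with $Q_0'\cap Q_2=\mathbb C$, whose two steps have Temperley–Lieb standard invariants $A_p$ and $A_q$.*

1. *If $p,q\in\{4,6,8,\dots\}\cup\{\infty\}$ are not both $4$, the standard invariant of $Q_0\subset Q_2$ is the free product or the tensor product.*
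2. *If $p=3$ and $q\in\{6,8,\dots\}\cup\{\infty\}$, there is one further possibility. It comes from $(\mathcal D\boxtimes\mathcal D)\rtimes\mathbb Z/2$, where $\mathcal D$ is the even part of $A_q$.*
3. *Suppose $Q_0\subset Q_2$ has finite depth, and $p,q\ge4$ lie outside $\{5,7,9\}$ and are not both $4$. Then the invariant is the tensor product or comes from case 3 of Theorem D. The latter requires $p,q$ odd and $p\equiv q\pmod4$.*

*Proof.* As in [IMP, §4], the $Q_1$–$Q_1$ bimodules generated by the two steps form a unitary composite of their even parts. Together with the two Q-systems in the factors, this composite determines the standard invariant. Irreducibility excludes equality of the factors.

Now apply Theorems B, C and D. The equivalences can be taken unitary, by Section 6 in the first two cases and by [R] in the third. ∎

## References

[BN] A. Bruguières and S. Natale, *Exact sequences of tensor categories*, Int. Math. Res. Not. (2011).

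[EM] C. Edie-Michell, *A complete classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$*, Int. Math. Res. Not. (2022); arXiv:1904.08909.

[ENO] P. Etingof, D. Nikshych and V. Ostrik, *Twisted Deligne products of semisimple tensor categories*, arXiv:2607.19560.

[HL1] H. He and Z. Liu, *Finite composites of the Fibonacci category with pointed fusion categories*, arXiv:2610.41891.

[HL2] H. He and Z. Liu, *Coxeter rigidity and ADE classification of Fibonacci-generated tensor categories*, arXiv:2610.41811.

[IMP] M. Izumi, S. Morrison and D. Penneys, *Fusion categories between $\mathcal C\boxtimes\mathcal D$ and $\mathcal C*\mathcal D$*, arXiv:1308.5723.

[L] Z. Liu, *Composed inclusions of $A_3$ and $A_4$ subfactors*, Adv. Math. 279 (2015); arXiv:1308.5691.

[MPS] S. Morrison, E. Peters and N. Snyder, *Categories generated by a trivalent vertex*, Selecta Math. 23 (2017).

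[O] V. Ostrik, *Fusion categories of rank 2*, Math. Res. Lett. 10 (2003).

[R] D. Reutter, *Uniqueness of unitary structure for unitarizable fusion categories*, Comm. Math. Phys. 397 (2023).
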